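\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of comparison for a concave Hardy equation]
{A short proof of the comparison principle for a singular parabolic equation with a concave nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35A02, 35K58; Secondary 35K67, 35B51, 35B40.}
\keywords{Hardy parabolic equation; concave nonlinearity; comparison principle; uniqueness; Kato's inequality.}

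\begin{abstract}
Loayza and Majdoub recently proved a comparison principle, and hence uniqueness for nontrivial data, for nonnegative mild solutions of $\partial_tu-\Delta u=|x|^{-\gamma}u^q$ in $\R^N$, with $0<q<1$ and $0<\gamma<\min\{2,N\}$. We give a short self-contained proof which needs no lower bound for solutions beyond positivity and no estimate for the weight. It rests on one observation: if $v$ is a positive supersolution, then so is $(v^{1-q}+\eps)^{1/(1-q)}$. The proof works for every nontrivial nonnegative measurable weight, and it shows that the flow is nonexpansive in the supremum norm when it is written in the variable $u^{1-q}$. As a by-product, we recover the description of the solutions with zero initial data and obtain a rate in the large-time asymptotics.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

This note concerns the nonnegative solutions of
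\begin{equation}\label{eq:main}
\begin{cases}
\partial_tu-\Delta u=|x|^{-\gamma}u^q&\text{in }\R^N\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\R^N,
\end{cases}
\qquad 0<q<1,\quad 0<\gamma<\gamma_N:=\min\{2,N\}.
\end{equation}
The datum $u_0\ge0$ lies in $C_0(\R^N)$, the space of continuous functions that tend to zero at infinity. We write $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ for the heat kernel, $S(t)g=G_t*g$ for the heat semigroup, with $S(0)=I$, and
\[
\D[f](t):=\int_0^tS(t-s)f(s)\,ds
\]
for the Duhamel integral.

\begin{definition}[\cite{LM1}]
We call $u$ a \emph{nonnegative solution} of \eqref{eq:main} if $0\le u\in C([0,\infty);C_0(\R^N))$ and $u(t)=S(t)u_0+\D[\,|\cdot|^{-\gamma}u^q](t)$ for all $t\ge0$.
\end{definition}

By \cite[Theorem~1.1]{LM1}, such a solution exists for every $0\le u_0\in C_0(\R^N)$. This is the only result on \eqref{eq:main} that we quote, and it plays no part in the proof of the comparison principle.

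\subsection*{Background}
For $\gamma=0$, Aguirre and Escobedo \cite{AE} proved uniqueness for nontrivial data and found all the solutions with zero datum. For $\gamma>0$ and $u_0\not\equiv0$, Loayza and Majdoub \cite{LM1} obtained uniqueness for small $\gamma$ and conjectured it for all $\gamma<\gamma_N$. Ioku and Nitta \cite{IN} proved it under the further condition $\gamma<N(1-q)$. Loayza and Majdoub then settled the conjecture in \cite{LM2}, by means of a comparison principle.

\subsection*{The uniqueness problem}
Both \cite{IN} and \cite{LM2} use a version of the ratio argument of Krasnosel'ski\u{\i} \cite{Kr}. If a subsolution $u$ and a supersolution $v$ satisfy $u\le\Theta v$ with $\Theta\ge1$, the integral equation improves this to $u\le\Theta^qv$, and so $u\le v$. The whole difficulty is to find a finite $\Theta$, since $v$ may tend to zero as $t\to0$ or $|x|\to\infty$.

In \cite{LM2} this is done in three steps. The first is the bound $v\ge cW$, proved by iteration in \cite{LM1}, where
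\begin{equation}\label{eq:W}
W(x,t):=t^{1/(1-q)}\big(|x|+\sqrt t\,\big)^{-\theta},\qquad\theta:=\frac{\gamma}{1-q}.
\end{equation}
The second is a matching pointwise upper bound for $\D[\,|\cdot|^{-\gamma}]$. The third combines these bounds to show that $Bv+\eps$ is a supersolution for some large $B$. The ratio argument is then applied twice.

We lift $v$ away from zero in another way, which makes all three steps unnecessary. The function
\begin{equation}\label{eq:phi}
\phi(r):=\big(r^{1-q}+\eps\big)^{1/(1-q)},\qquad r\ge0,
\end{equation}
is the time-$\eps$ map of the equation $(1-q)y'=y^q$. It is concave and satisfies $\phi'(r)r^q=\phi(r)^q$. Hence, if $v>0$ is smooth and $(\partial_t-\Delta)v\ge av^q$, then
\begin{equation}\label{eq:formal}
(\partial_t-\Delta)\phi(v)=\phi'(v)(\partial_t-\Delta)v-\phi''(v)|\nabla v|^2\ge a\,\phi(v)^q,
\end{equation}
whatever the weight $a$. So $\phi(v)$ is a supersolution which is bounded away from zero and tends to $v$ as $\eps\to0$. All that remains is to justify \eqref{eq:formal} in integral form, and Jensen's inequality does this.

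\subsection*{Main results}
The first statement is the main theorem of \cite{LM2}.

\begin{theorem}[{\cite[Theorem~1.1]{LM2}}]\label{thm:comparison}
Assume $N\ge1$, $0<q<1$ and $0<\gamma<\gamma_N$. Take $u_0,v_0\in C_0(\R^N)$ with $0\le u_0\le v_0$ and $v_0\not\equiv0$, and a nonnegative solution $v$ of \eqref{eq:main} with datum $v_0$. If $u\ge0$ is measurable on $\R^N\times(0,\infty)$, is bounded on each strip $\R^N\times(0,T]$, and satisfies
\[
u(t)\le S(t)u_0+\D[\,|\cdot|^{-\gamma}u^q](t)\qquad\text{in }\R^N,\text{ for all }t>0,
\]
then $u\le v$ in $\R^N\times(0,\infty)$.
\end{theorem}

The same proof gives the following stronger result. We write $Q_T:=\R^N\times(0,T]$.

\begin{theorem}\label{thm:general}
Let $0<q<1$, $T>0$ and $\delta\ge0$. Let $a,u_0,v_0:\R^N\to[0,\infty)$ be measurable, with $a>0$ on a set of positive measure. Let $u:Q_T\to[0,\infty)$ and $v:Q_T\to(0,\infty)$ be measurable, with $u$ bounded, and suppose that
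\begin{equation}\label{eq:subsuper}
u\le S(t)u_0+\D[au^q],\qquad v\ge S(t)v_0+\D[av^q]\qquad\text{in }Q_T.
\end{equation}
If $u_0^{1-q}\le v_0^{1-q}+\delta$ in $\R^N$, then $u^{1-q}\le v^{1-q}+\delta$ in $Q_T$.
\end{theorem}

For $a=|x|^{-\gamma}$, $u_0=v_0$ and $\delta=0$, this is \cite[Theorem~1.2]{LM2}, with the hypothesis $v\ge cW$ weakened to $v>0$.

\begin{corollary}\label{cor:uniq}
For $0\le u_0\in C_0(\R^N)$ with $u_0\not\equiv0$, the nonnegative solution of \eqref{eq:main} is unique. Two such solutions $u,v$, with nontrivial data $u_0,v_0$, satisfy
\begin{equation}\label{eq:contraction}
\big\|u^{1-q}(t)-v^{1-q}(t)\big\|_\infty\le\big\|u_0^{1-q}-v_0^{1-q}\big\|_\infty\qquad\text{for all }t\ge0.
\end{equation}
\end{corollary}

\begin{remark}
The following ingredients come from earlier work.
\begin{enumerate}[label=\rm(\roman*)]
\item The ratio argument goes back to \cite{Kr}. The plan of applying it to a supersolution that has been lifted away from zero is taken from \cite{LM2}.
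\item The unknown $u^{1-q}$ is a classical tool for sublinear elliptic equations; see Brezis and Kamin \cite{BK}, and Galise \cite[Lemma~2.4 and Theorem~2.5]{Ga} for a comparison principle proved with it. Fan, Hu and Tang \cite{FHT} combine this substitution with It\^o's formula and the $\theta$-difference method to prove uniqueness of positive solutions of backward stochastic equations with generators such as $\sqrt y$.
\item Lemma~\ref{lem:chain} below is an integral form of Kato's inequality \cite{Ka}, and we claim no novelty for it. Related inequalities are proved by Grigor'yan and Verbitsky \cite[Section~2]{GV} for kernels satisfying a maximum principle, and by Klimsiak \cite{Kl} for sub-Markovian semigroups. We include a direct proof.
\end{enumerate}
What we add is the use of the supersolution $\phi(v)$ for this problem, and the stronger conclusions to which it leads.
\end{remark}

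Theorem~\ref{thm:general} also gives quick access to the other results of \cite{LM2}. In the next statement $\alpha:=(2-\gamma)/(1-q)$. Part (i) is due to Loayza and Majdoub \cite[Theorem~1.3]{LM2}, and part (ii) sharpens their Theorem~1.4.

\begin{theorem}\label{thm:zero}
Assume $N\ge1$, $0<q<1$ and $0<\gamma<\gamma_N$.
\begin{enumerate}[label=\rm(\roman*)]
\item Exactly one solution $U$ of \eqref{eq:main} with zero datum is positive for $t>0$. It is radial in $x$, and for some constants $c,K>0$,
\[
cW\le U\le KW,\qquad U(\lambda x,\lambda^2t)=\lambda^\alpha U(x,t)\quad\text{for all }\lambda>0.
\]
The nonnegative solutions with zero datum are $0$ and $U(x,(t-\tau)_+)$, $\tau\ge0$.
\item The nonnegative solution $u$ with datum $u_0\not\equiv0$ satisfies
\begin{equation}\label{eq:asym}
0\le u^{1-q}-U^{1-q}\le\|u_0\|_\infty^{1-q}\qquad\text{in }\R^N\times[0,\infty).
\end{equation}
In particular, $t^{-\alpha/2}\|u(t)-U(t)\|_\infty=O\big(t^{-(2-\gamma)/2}\big)$ as $t\to\infty$.
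\end{enumerate}
\end{theorem}

\subsection*{Organization and notation}
Section~\ref{sec:prelim} records two elementary facts about the heat kernel, and Section~\ref{sec:chain} proves the chain rule. Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:comparison} and~\ref{thm:general} and of Corollary~\ref{cor:uniq}. Section~\ref{sec:zero}, which is not needed for these results, proves Theorem~\ref{thm:zero}, and Section~\ref{sec:concl} comments on the scope of the argument. Inequalities between functions hold at every point, and the value of $|x|^{-\gamma}$ at $x=0$ is immaterial.

\section{Preliminaries}\label{sec:prelim}

Let $v_0\ge0$ and $f\ge0$ be measurable functions on $\R^N$ and $Q_T$, respectively. We extend $f$ by zero to $\R^{N+1}$. After changing $f$ on a null set, which does not affect $\D[f]$, we may assume that it is a Borel function. Set $V(t):=S(t)v_0+\D[f](t)$, so that $V(0)=v_0$. The semigroup law and Tonelli's theorem give, for $0<h\le s\le T$,
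\begin{equation}\label{eq:restart}
V(s)=S(h)V(s-h)+h\,f_h(s),\qquad f_h(s):=\frac1h\int_0^hS(\tau)f(s-\tau)\,d\tau .
\end{equation}

The average $f_h$ is the convolution $k_h*f$ in $\R^{N+1}$, where $k_h(y,\tau):=h^{-1}G_\tau(y)\mathbf 1_{(0,h)}(\tau)$. These kernels are nonnegative, have integral $1$, and concentrate at the origin as $h\to0$. Therefore
\begin{equation}\label{eq:approx}
k_h*g\to g\quad\text{in }L^1(\R^{N+1})\text{ as }h\to0,\qquad\text{for every }g\in L^1(\R^{N+1}).
\end{equation}

\section{A chain rule lemma}\label{sec:chain}

\begin{lemma}\label{lem:chain}
Let $v_0$, $f$ and $V$ be as in Section~\ref{sec:prelim}, with $0<V<\infty$ in $Q_T$. Let $\phi:[0,\infty)\to[0,\infty)$ be continuous, concave, nondecreasing, and $C^1$ on $(0,\infty)$. Then
\[
\phi(V)\ge S(t)\phi(v_0)+\D[\phi'(V)f]\qquad\text{in }Q_T.
\]
\end{lemma}

\begin{proof}
Put $w:=\phi(V)$. By Jensen's inequality, \eqref{eq:restart} and the tangent line inequality for $\phi$,
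\[
S(h)w(s-h)\le\phi\big(S(h)V(s-h)\big)=\phi\big(V(s)-hf_h(s)\big)\le w(s)-h\,\phi'(V(s))f_h(s).
\]
Fix $(x,t)\in Q_T$ and set $F(s):=[S(t-s)w(s)](x)$ for $0\le s\le t$. Moving the last term to the left and applying $S(t-s)$, we obtain
\[
F(s-h)+h\,\big[S(t-s)\big(\phi'(V(s))f_h(s)\big)\big](x)\le F(s),\qquad 0<h\le s\le t .
\]
Thus $F$ is nondecreasing, and it is finite because $F(t)=w(x,t)$. Let $\psi(y,s):=G_{t-s}(x-y)\,\phi'(V(y,s))$. Integration over $s\in(h,t)$ gives
\begin{equation}\label{eq:telescope}
\int_h^t\!\!\int_{\R^N}\psi\,(k_h*f)\,dy\,ds\le\frac1h\int_{t-h}^tF\,ds-\frac1h\int_0^hF\,ds\le F(t)-F(0).
\end{equation}
The left-hand side can only decrease if we replace $\psi$ by the bounded function $\min\{\psi,n\}$ and $f$ by the integrable function $\min\{f,n\}\mathbf 1_{\{|y|<n\}}$. After this replacement we let $h\to0$, using \eqref{eq:approx}, and then $n\to\infty$, using monotone convergence. The result is $\int_0^t\int_{\R^N}\psi f\,dy\,ds\le F(t)-F(0)$, which is the claim at $(x,t)$.
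\end{proof}

\section{Proofs of the comparison results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set $f:=av^q$ and $V:=S(t)v_0+\D[f]$. Then $0<V\le v$ in $Q_T$, because $v$ and the heat kernel are positive and $a>0$ on a set of positive measure. Fix $\eps>\delta$ and let $\phi$ be given by \eqref{eq:phi}. Its derivative
\[
\phi'(r)=\Big(\frac{\phi(r)}{r}\Big)^q=\big(1+\eps r^{q-1}\big)^{q/(1-q)}
\]
is positive and decreasing, so Lemma~\ref{lem:chain} applies. With $w:=\phi(V)$ we have $\phi'(V)f\ge a\phi'(V)V^q=aw^q$, and $\phi(v_0)\ge u_0$ by hypothesis. Hence
\begin{equation}\label{eq:super}
w\ge S(t)u_0+\D[aw^q]\qquad\text{in }Q_T.
\end{equation}

Since $u$ is bounded and $w\ge\eps^{1/(1-q)}$, the number $\Theta:=\max\{1,\sup_{Q_T}u/w\}$ is finite. By \eqref{eq:subsuper} and \eqref{eq:super},
\[
u\le S(t)u_0+\Theta^q\,\D[aw^q]\le\Theta^qw .
\]
Thus $\Theta\le\Theta^q$, which forces $\Theta=1$. So $u^{1-q}\le w^{1-q}\le v^{1-q}+\eps$, and we let $\eps\downarrow\delta$.
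\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Since $v_0\ge0$ is continuous and nontrivial, $v(t)\ge S(t)v_0>0$ for $t>0$. Apply Theorem~\ref{thm:general} on each $Q_T$, with $a=|x|^{-\gamma}$ and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniq}]
Both $u$ and $v$ are positive and bounded on each $Q_T$. Apply Theorem~\ref{thm:general} to $(u,v)$ and to $(v,u)$, with $\delta=\|u_0^{1-q}-v_0^{1-q}\|_\infty$. This gives \eqref{eq:contraction}, and uniqueness is the case $u_0=v_0$.
\end{proof}

\section{Solutions emanating from zero and large-time behavior}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\emph{Construction and lower bound.}
Let $u_n$ be the solution with datum $e^{-|x|^2}/n$. By Theorem~\ref{thm:comparison}, $u_n\le u_1$, and by \eqref{eq:contraction}, $(u_n^{1-q})$ is uniformly Cauchy. So $u_n$ converges, uniformly on each $\R^N\times[0,T]$, to some $U\in C([0,\infty);C_0(\R^N))$. By dominated convergence, $U$ is a solution with zero datum. Lemma~\ref{lem:chain} with $\phi(r)=r^{1-q}$ gives $u_n^{1-q}\ge(1-q)\D[\,|\cdot|^{-\gamma}]$. Since $|x-\sqrt\tau z|\le(|x|+\sqrt t\,)(1+|z|)$ for $\tau\le t$, we have
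\[
\D[\,|\cdot|^{-\gamma}](x,t)=\int_0^t\!\!\int_{\R^N}\frac{G_1(z)\,dz\,d\tau}{|x-\sqrt\tau z|^{\gamma}}\ge W^{1-q}(x,t)\int_{\R^N}\frac{G_1(z)\,dz}{(1+|z|)^{\gamma}} .
\]
Hence $U\ge cW$, where $c^{1-q}:=(1-q)\int_{\R^N}G_1(z)(1+|z|)^{-\gamma}dz$.

\emph{Uniqueness and classification.}
By Theorem~\ref{thm:general}, $U$ is the only solution with zero datum that is positive for $t>0$. Rotations and the scalings $U\mapsto\lambda^{-\alpha}U(\lambda x,\lambda^2t)$ preserve these properties, so they fix $U$. A shift of the time variable shows that each $U(x,(t-\tau)_+)$ is a solution. Conversely, let $u\not\equiv0$ be a nonnegative solution with zero datum, and let $\tau:=\inf\{t:u(t)\not\equiv0\}$. Then $u$ vanishes for $t\le\tau$. For $t>\tau$, choose $s<t$ with $u(s)\not\equiv0$. By \eqref{eq:restart}, $u(t)\ge S(t-s)u(s)>0$. Thus $u(x,t+\tau)$ is a positive solution with zero datum, and so it equals $U$.

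\emph{Upper bound.}
We claim that $I:=\D[\,|\cdot|^{-\gamma}W^q]\le CW$. Both sides scale like $U$, so we may take $t=1$. For $s\le1$ we have $W(y,s)\le s^{\alpha/2}(1+|y|)^{-\theta}\le(1+|y|)^{-\theta}$. Since $\gamma+\theta q=\theta$ and $1+|x|\le(1+|y|)(1+|x-y|)$, it follows that
\[
|y|^{-\gamma}W^q(y,s)\le2^\gamma\big(1+|y|^{-\gamma}\big)(1+|x-y|)^{\theta}(1+|x|)^{-\theta}.
\]
Also $(1+|z|)^\theta G_\tau(z)\le CG_{2\tau}(z)$ for $\tau\le1$. Finally, $S(\tau)|\cdot|^{-\gamma}\le C\tau^{-\gamma/2}$ by scaling, because $|\cdot|^{-\gamma}\in L^1+L^\infty$ for $\gamma<N$. Therefore
\[
I(x,1)\le C(1+|x|)^{-\theta}\int_0^1\big(1+\tau^{-\gamma/2}\big)\,d\tau ,
\]
and the claim follows since $\gamma<2$. So $KW$ is a positive supersolution with zero datum for large $K$, and Theorem~\ref{thm:general} gives $U\le KW$.

\emph{Proof of (ii).}
Apply Theorem~\ref{thm:general} to $(U,u)$ with $\delta=0$, and to $(u,U)$ with $\delta=\|u_0\|_\infty^{1-q}$. This gives \eqref{eq:asym}. As $U\le Kt^{\alpha/2}$, we get $u=O(t^{\alpha/2})$ as $t\to\infty$, uniformly in $x$. The mean value theorem then yields
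\[
0\le u-U\le\frac{u^q}{1-q}\,\|u_0\|_\infty^{1-q}=O\big(t^{\alpha q/2}\big),
\]
and $\alpha q=\alpha-(2-\gamma)$.
\end{proof}

\begin{remark}
The remaining assertions of \cite[Theorems~1.3 and~1.4]{LM2} are now immediate. By Theorem~\ref{thm:general}, $U$ lies above every bounded subsolution with zero datum. If nontrivial data decrease pointwise to zero in $C_0(\R^N)$, they do so uniformly by Dini's theorem, and by \eqref{eq:asym} the solutions converge to $U$ uniformly on each $Q_T$. The bound $u\le2\|u_0\|_\infty+K_1W$ follows from \eqref{eq:asym} and the inequality $(A+B)^p\le2A^p+C_pB^p$, with $p=1/(1-q)$.
\end{remark}

\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:general} covers the localized weights $a=\mathbf 1_{B_L}|x|^{-\gamma}$ of \cite{IN}. For these weights too, the nonnegative solution with a nontrivial datum is therefore unique without the condition $\gamma<N(1-q)$. This was suggested, but left unproved, in \cite[Section~7]{LM2}.

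The condition $\gamma<\gamma_N$ was not used in Section~\ref{sec:proofs}. Its role is to make the hypotheses nonvacuous. Indeed, Lemma~\ref{lem:chain} with $\phi(r)=r^{1-q}$ shows that every positive supersolution satisfies $v^{1-q}\ge(1-q)\D[a]$, which is the parabolic form of the lower bounds in \cite{BK,GV}. For $a=|x|^{-\gamma}$ with $\gamma\ge\gamma_N$, the right-hand side is infinite at $x=0$.

Finally, the boundedness of $u$ served only to make $\Theta$ finite. If $v$ satisfies \eqref{eq:subsuper} with equality, then $w\ge\max\{v,\eps^{1/(1-q)}\}$, and it is enough to assume $u\le C(1+v)$. In particular, for any nonnegative measurable datum $u_0$, bounded or not, there is at most one positive solution of the integral equation on $Q_T$ for which $u/(1+S(t)u_0)$ is bounded.

\end{document}
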